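\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Xx}{{\mathcal X}}
\newcommand{\Zz}{{\mathcal Z}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Symp}{{\rm Symp}}
\newcommand{\Diff}{{\rm Diff}}
\newcommand{\coker}{{\rm coker}\,}
\newcommand{\MS}{\medskip}
\newcommand{\NI}{\noindent}
\newcommand{\proof}[1]{\noindent{\bf Proof#1:\ }}
\newcommand{\QED}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
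\newtheorem{rmk}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Symplectomorphism Groups of $S^2\times S^2$\\
and Averages of Holomorphic Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\NI
{\bf Abstract}
We give a short proof of McDuff's theorem on how the symplectomorphism group
of $S^2\times S^2$ depends on the ratio of the areas of the two factors.
Symplectic inflation and its estimates are replaced by one observation: the
average of the small deformations of an embedded $J$-holomorphic sphere of
nonnegative square is a smooth closed form that is nonnegative on complex
lines. The homotopy classes that die at integer ratios are then read off from
a single exact sequence.

\section{Introduction}

A symplectomorphism group can change its homotopy type when the cohomology
class of the form is varied. This was first seen by Gromov~\cite{G} on
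$S^2\times S^2$, where the fundamental group acquires an element of infinite
order once the two factors have different areas. Abreu~\cite{A} and
Abreu--McDuff~\cite{AM} computed the rational cohomology of these groups.
McDuff~\cite{M} then proved that the homotopy type itself can change only at
integer values of the ratio of the areas, and located the first homotopy
group to be affected. Her method was to compare the spaces of almost complex
structures $J$ that are tamed by forms in the various classes.

The hard step in that method is to move the class of a taming form while $J$
stays fixed. In~\cite[Lemma~3.1]{M} this is done by inflation, that is, by
adding a carefully shaped Thom form of a $J$-holomorphic curve. It was later
noticed that the estimates there require $J$ to be compatible with the form
along the curve. Anjos--Li--Li--Pinsonnault~\cite{ALLP} repaired the
applications using a comparison theorem for the tame and compatible cones.
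Chakravarthy--Payette--Pinsonnault~\cite{CPP} proved the lemma in full, by
first making the form compatible along the curve and then carrying out the
estimates. One can also appeal to the description of the almost K\"ahler cone
of $S^2\times S^2$ by Li--Zhang~\cite{LZ}, which rests on Taubes' construction
and regularization of currents~\cite{T}.

Each of these routes passes through compatible forms. The proof below uses
only taming forms, and its substitute for inflation involves no estimates.

\subsection{The theorem}

Let $M=S^2\times S^2$, and let $\si$ be an area form of total area $1$ on
$S^2$. For $\mu\ge1$ put
$$
\om_\mu=\mu\si\oplus\si,\qquad G_\mu=\Symp(M,\om_\mu)\cap\Diff_0,
$$
where $\Diff_0$ is the identity component of $\Diff(M)$. All spaces carry the
$C^\infty$ topology. For $\mu\le\mu'$ there is a natural homotopy class of
maps $G_\mu\to G_{\mu'}$, constructed in \S\ref{ss:strata}. We prove
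\cite[Theorem~1.4]{M} in the following form.

\begin{thm}\label{thm:main} Let $\ell\ge1$ be an integer and let
$\ell<\mu\le\ell+1$.
\begin{itemize}
\item[(i)] The map $G_\mu\to G_{\mu'}$ is a homotopy equivalence if
$\mu\le\mu'\le\ell+1$. For every $\mu'\ge\mu$ it induces an isomorphism on
$\pi_i$ for $i\le4\ell-1$.
\item[(ii)] There is an element $\rho_\ell\in\pi_{4\ell}(G_\mu)$ that is
nonzero in $\pi_{4\ell}(G_\mu)\otimes\Q$ and maps to zero in
$\pi_{4\ell}(G_{\mu'})$ for all $\mu'>\ell+1$.
\end{itemize}
\end{thm}

In~\cite{M} the second assertion of (i) also allows $\ell=0$, in which case it
is empty.

The proof uses Moser's argument, the theorems of Smale on $\Diff(S^2)$ and of
Serre on $\pi_*(S^3)$, and the textbook properties of holomorphic spheres that
are stated at the beginning of \S\ref{s:av} and \S\ref{s:curves}. It does not
use Seiberg--Witten theory, the classification of symplectic forms on $M$, or
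any earlier calculation of $G_\mu$.
\MS

\NI
{\bf Relation to earlier work}\MS

\NI$\bullet$
The framework is that of~\cite{M}. From there we take the spaces $\Aa_\mu$,
the use of $2\ell+1$ points to find a section, the identification of the limit
group by means of foliations, and the idea that $\rho_\ell$ comes from the
link of a stratum. The list of possible degenerations and the codimension of
the strata go back to~\cite{A}, and the limit group to~\cite{AM}. We prove
everything that we need about these matters.\MS

\NI$\bullet$
The main simplification is Lemma~\ref{le:av}, which replaces inflation.
Averaging holomorphic curves to obtain a form is an idea of
Gromov~\cite[2.4.A$'$]{G}, who applied it to the compact space of lines in an
almost complex projective plane; see also~\cite[3.B]{Si}. It is also the
starting point of~\cite{T,LZ}, where the aim is a strictly positive form and
degenerating curves have to be controlled. Here we already have one taming
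form, so a semipositive form is enough. We may therefore average over an
arbitrarily small neighborhood of a single curve, where nothing degenerates.
For a sphere of square zero this is the familiar pullback of a bump form from
a local leaf space, as in Biran~\cite[Proposition~4.3]{Bi}.\MS

\NI$\bullet$
The second simplification concerns (ii). In~\cite[\S2.3]{M} the link is
followed through two fibrations, and the unwanted cases are excluded by
comparing the rational homotopy of $G_\mu$, of its limit, and of $\Diff_0$.
We use instead a relative homotopy class detected by counting curves, as do
Kronheimer~\cite{K} and Bu\c{s}e~\cite{Bu}. It is then enough to know that one
homotopy group of the limit is finite.\MS

\NI
{\bf Organization of the paper}
In \S\ref{s:out} we deduce the theorem from three propositions. The averaging
lemma is proved in \S\ref{s:av}. The first two propositions are proved in
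\S\ref{s:curves}, and the third in \S\ref{s:limit}.

\section{Outline of the proof}\label{s:out}

\subsection{The set-up}

Write $A=[S^2\times pt]$ and $F=[pt\times S^2]$, so that $\om_\mu(A)=\mu$ and
$\om_\mu(F)=1$. The spheres $pt\times S^2$ will be called {\it vertical}. Let
$J_0=j\oplus j$ be the product complex structure. A $2$-form $\om$ {\it tames}
$J$ if $\om(v,Jv)>0$ whenever $v\ne0$. Such a form is nondegenerate, and the
condition is open in $(\om,J)$ and convex in $\om$. The space $\Jj_\mu$ of all
$J$ tamed by $\om_\mu$ is contractible~\cite{G}.

Let $\Ss_\mu$ be the space of all symplectic forms in the class $[\om_\mu]$.
Consider the open set of almost complex structures that are tamed by a form in
$\bigcup_{\mu\ge1}\Ss_\mu$, and let $\Aa_\infty$ be its component containing
$J_0$. Define the open subsets
$$
\Aa_\mu=\{J\in\Aa_\infty:\ \mbox{some }\om\in\Ss_\mu\mbox{ tames }J\}.
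$$
They are $\Diff_0$-invariant, and $\Jj_\mu\subset\Aa_\mu$. For
$1\le\mu\le\infty$ let $\Ga_\mu$ be the homotopy fiber over $J_0$ of the orbit
map
$$
\Diff_0\to\Aa_\mu,\qquad\phi\mapsto\phi_*J_0.
$$

\begin{lemma}\label{le:model}
For $\mu<\infty$, $G_\mu$ is homotopy equivalent to $\Ga_\mu$.
\end{lemma}
\proof{}
Let $\Xx_\mu\subset\Ss_\mu\times\Aa_\mu$ consist of the pairs in which $\om$
tames $J$. The projection $\Xx_\mu\to\Aa_\mu$ has convex fibers and constant
local sections. A partition of unity gives a global section, onto which
$\Xx_\mu$ retracts linearly. So this projection is a homotopy equivalence.

By Moser's argument, $\phi\mapsto\phi_*\om_\mu$ makes $\Diff_0$ a principal
$G_\mu$-bundle over a component of $\Ss_\mu$. Its pullback to the part of
$\Xx_\mu$ over this component is
$$
\Diff_0\times\Jj_\mu\to\Xx_\mu,\qquad
(\phi,J)\mapsto(\phi_*\om_\mu,\phi_*J).
$$
Since $\Jj_\mu$ contracts to $J_0$, the fiber $G_\mu$ of this bundle is
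equivalent to the homotopy fiber of the orbit map.\QED

We shall need a supply of explicit elements of $\Aa_\infty$. Let $\Kk$ be the
space of almost complex structures that make the vertical spheres holomorphic
and induce the standard orientations on these spheres and on $M$. In terms of
the product splitting of $TM$, they are the structures
$$
J(v,w)=(j_1v,\ cv+j_2w),\qquad cj_1+j_2c=0,
$$
where $j_1,j_2$ are positively oriented complex structures on the two
summands. Here $j_1,j_2$ and $c$ all depend on the point of $M$.

\begin{lemma}\label{le:K}
$\Kk$ is a contractible subset of $\Aa_\infty$.
\end{lemma}
\proof{}
To contract $\Kk$, first scale $c$ to zero. Then use the contractibility of
the space of positively oriented complex structures on a plane. For $J\in\Kk$
we have
$$
\om_\mu\big((v,w),J(v,w)\big)=\mu\,\si(v,j_1v)+\si(w,cv)+\si(w,j_2w),
$$
which is positive definite for large $\mu$ because $M$ is compact. As $\Kk$ is
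connected and contains $J_0$, it lies in $\Aa_\infty$.\QED

\subsection{The strata}\label{ss:strata}

\begin{defn}\rm
An embedded $J$-holomorphic sphere is called a {\it $J$-fiber} if its class is
$F$, and a {\it $J$-section} if its class is $A+mF$ for some $m\in\Z$. The
section is {\it negative} if $m<0$. For $k\ge1$, $\Zz_k$ is the set of
$J\in\Aa_\infty$ that have a section in the class $A-kF$.
\end{defn}

Since $(A-kF)\cdot(A-k'F)<0$, positivity of intersections shows that each $J$
has at most one negative section. In particular the $\Zz_k$ are disjoint. The
theorem rests on the next three propositions.

\begin{prop}\label{prop:cone}
Let $\mu\ge1$, and let $\ell$ be the integer with $\ell<\mu\le\ell+1$. Then
$\Aa_\mu=\Aa_\infty-\bigcup_{k>\ell}\Zz_k$.
\end{prop}

Thus $\Aa_\mu\subset\Aa_{\mu'}$, and hence $\Ga_\mu\subset\Ga_{\mu'}$, when
$\mu\le\mu'$. Together with Lemma~\ref{le:model}, this defines the maps
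$G_\mu\to G_{\mu'}$. It also follows that $\Aa_{k+1}$ is the disjoint union of
$\Aa_k$ and $\Zz_k$.

\begin{prop}\label{prop:stratum}
$\Zz_k$ is a nonempty, closed, cooriented submanifold of $\Aa_{k+1}$ of
codimension $4k-2$.
\end{prop}

By a submanifold of codimension $n$ we mean a set that is locally the zero set
of a smooth map $\ka$ to $\R^n$ with surjective derivative. The usual
transversality theorem, including its relative form, holds for maps of compact
manifolds into this setting. Indeed, locally one perturbs in $n$ directions on
which $d\ka$ is invertible, and applies the finite dimensional Sard theorem.

\begin{prop}\label{prop:limit}
The group $\pi_i(\Ga_\infty)$ is finite for $i\ge4$.
\end{prop}

\subsection{Crossing an integer}

\proof{ of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:cone}, $\Ga_\mu=\Ga_{\ell+1}$ for
$\ell<\mu\le\ell+1$. This proves the first assertion of (i).

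Let $R$ be the homotopy fiber over $J_0$ of the inclusion
$\Aa_{\ell+1}\subset\Aa_{\ell+2}$, so that
$\pi_i(R)=\pi_{i+1}(\Aa_{\ell+2},\Aa_{\ell+1})$. The composite
$\Diff_0\to\Aa_{\ell+1}\to\Aa_{\ell+2}$ gives a homotopy fibration
\begin{equation}\label{eq:fib}
\Ga_{\ell+1}\to\Ga_{\ell+2}\to R.
\end{equation}
The complement $\Zz_{\ell+1}$ of $\Aa_{\ell+1}$ in $\Aa_{\ell+2}$ has
codimension $4\ell+2$. Discs of smaller dimension can be pushed off it, so $R$
is $4\ell$-connected. Hence $\Ga_{\ell+1}\to\Ga_{\ell+2}$ is an isomorphism on
$\pi_i$ for $i\le4\ell-1$. The same argument applies at all later integers,
and every compact subset of $\Aa_\infty$ lies in some $\Aa_k$. Therefore
\begin{equation}\label{eq:stable}
\pi_i(\Ga_{\ell+1})\stackrel{\cong}{\longrightarrow}\pi_i(\Ga_{\mu'})
\qquad\mbox{for }\ i\le4\ell-1,\quad\ell+1\le\mu'\le\infty.
\end{equation}
This completes the proof of (i).

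For (ii), note first that every $\Aa_k$ is connected. Indeed the inclusions
$\Aa_k\subset\Aa_{k+1}$ are bijective on $\pi_0$, since all the codimensions
are at least $2$, and the union $\Aa_\infty$ is connected. Now the intersection
number of a disc with the closed cooriented submanifold $\Zz_{\ell+1}$ defines
a homomorphism
$$
I:\ \pi_{4\ell+1}(R)=\pi_{4\ell+2}(\Aa_{\ell+2},\Aa_{\ell+1})\to\Z.
$$
Take a small normal disc to $\Zz_{\ell+1}$, and join its boundary to $J_0$ by
a path in $\Aa_{\ell+1}$. This gives a class $\delta$ with $I(\delta)=1$, so
$\delta$ has infinite order. Consider the exact sequence of~(\ref{eq:fib}):
$$
\pi_{4\ell+1}(\Ga_{\ell+2})\to\pi_{4\ell+1}(R)
\stackrel{\partial}{\to}\pi_{4\ell}(\Ga_{\ell+1})\to\pi_{4\ell}(\Ga_{\ell+2}).
$$
By~(\ref{eq:stable}) with $\ell+1$ in place of $\ell$, the first group is
$\pi_{4\ell+1}(\Ga_\infty)$. It is finite by Proposition~\ref{prop:limit}.
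Thus $\partial$ has finite kernel, and $\rho_\ell=\partial\delta$ has infinite
order. By exactness $\rho_\ell$ vanishes in $\Ga_{\ell+2}$, which is contained
in $\Ga_{\mu'}$ for every $\mu'>\ell+1$.\QED

\begin{rmk}\rm
In~\cite{M} the space $\Aa_\mu$ is defined using only forms isotopic to
$\om_\mu$. We have just seen that $\Xx_\mu\simeq\Aa_\mu$ is connected, so every
form occurring in $\Xx_\mu$ is isotopic to $\om_\mu$. The two definitions
therefore agree, and so do the resulting maps $G_\mu\to G_{\mu'}$.
\end{rmk}

\section{Inflation by averaging}\label{s:av}

Let $C\subset M$ be an embedded $J$-holomorphic sphere. Its normal bundle
$N=TM|_C/TC$ is a complex line bundle of degree $d=C\cdot C$. We recall the
standard description of the curves near $C$; see~\cite{HLS} and
\cite[Appendix~C]{MS}.

Choose a tubular neighborhood, so that the surfaces near $C$ become graphs of
small sections $\xi$ of $N$. For $J'$ near $J$, such a graph is
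$J'$-holomorphic exactly when $\xi$ solves a first order elliptic equation
$\Phi(\xi,J')=0$, where $\Phi$ is smooth and takes values in
$\Om^{0,1}(C,N)$.\footnote{If $T$ is the tangent bundle of the graph, then $J'$
induces a map $\beta:T\to TM/T$, which vanishes exactly when the graph is
holomorphic. Identify $T$ with $TC$ and $TM/T$ with $N$, and let $\Phi$ be the
antilinear part of $-\frac12J\beta$. Since $J'^2=-1$, we have
$\beta a+b\beta=0$ for endomorphisms $a$ of $TC$ and $b$ of $N$ close to $J$.
So $\beta$ vanishes as soon as its antilinear part does.}
A tangent vector at $J$ to the space of almost complex structures is an
endomorphism $Y$ of $TM$ with $YJ=-JY$, and
\begin{equation}\label{eq:lin}
d\Phi_{(0,J)}(\xi,Y)=D\xi+{\textstyle\frac12}(YJ|_{TC})^N.
\end{equation}
Here the superscript denotes projection to $N$, and $D$ is a real linear
Cauchy--Riemann operator on $N$. By Riemann--Roch, $D$ has real index $2d+2$.
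By the similarity principle, the zeros of a nonzero element of $\ker D$ are
isolated and have positive index. We apply the implicit function theorem to
$\Phi$ in H\"older spaces. By elliptic regularity, the solutions obtained are
smooth and depend smoothly on the parameters.

The first lemma is the usual automatic transversality~\cite{G,HLS}.

\begin{lemma}\label{le:def}
\begin{itemize}
\item[(i)] If $d<0$ then $D$ is injective. If $d\ge0$ then $D$ is surjective,
and evaluation at any $d+1$ distinct points is an isomorphism
$\ker D\to N_{z_0}\oplus\dots\oplus N_{z_d}$.
\item[(ii)] If $d\ge0$, there are an open ball $U\subset\ker D$ about $0$ and a
submersion $e:U\times C\to M$ such that $e(0,\cdot)$ is the inclusion and each
$e(u,\cdot)$ is an embedding with $J$-holomorphic image $C_u$. This family
deforms continuously to a family of $J'$-holomorphic spheres for $J'$ near $J$.
\end{itemize}
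\end{lemma}
\proof{}
The indices of the zeros of a nonzero element of $\ker D$ are positive and add
up to $d$. So there is no such element if $d<0$. If $d\ge0$, the evaluation map
is injective for the same reason. Its target has dimension
$2d+2={\rm ind}\,D\le\dim\ker D$, and (i) follows.

As $D$ is onto, the implicit function theorem gives solutions
$\xi_u=u+O(|u|^2)$ for small $u\in\ker D$, and these persist for nearby $J'$.
Let $e(u,z)$ be the point $\xi_u(z)$ of the tubular neighborhood. At $(0,z)$
the derivative of $e$ is the identity on $T_zC$, and in the normal direction it
is the evaluation $\ker D\to N_z$. This is onto by (i). So $e$ is a submersion
if $U$ is small.\QED

\begin{lemma}[Averaging]\label{le:av}
If $d\ge0$, the Poincar\'e dual of $[C]$ is represented by a smooth closed
$2$-form $\eta$ such that $\eta(v,Jv)\ge0$ for all $v\in TM$.
\end{lemma}
\proof{}
Orient $U$, and choose on it a nonnegative, compactly supported form $\nu$ of
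top degree with integral $1$. Pull $\nu$ back to $U\times C$ and integrate it
along the fibers of the submersion $e$. The result is a smooth $2$-form $\eta$
on $M$, characterized by the identity
\begin{equation}\label{eq:av}
\int_M\eta\wedge\al=\int_{U\times C}\nu\wedge e^*\al
=\int_U\Big(\int_{C_u}\al\Big)\,\nu\qquad\mbox{for all }\al\in\Om^2(M).
\end{equation}
Taking $\al$ exact shows that $\eta$ is closed. Taking $\al$ closed shows that
$\eta$ is dual to $[C]$.

Given a $1$-form $\theta$, put $\al_\theta=(\theta\circ J)\wedge\theta$. Then
$\al_\theta(w,Jw)=\theta(w)^2+\theta(Jw)^2$, so $\al_\theta$ is nonnegative on
each $C_u$. Applying~(\ref{eq:av}) to $f\al_\theta$ for all functions $f\ge0$,
we find that $\eta\wedge\al_\theta\ge0$ at every point. Now extend a given
$v\ne0$ to a complex basis $v,w$ of its tangent space. Choose $\theta$ to be
$1$ on $w$ and $0$ on $v,Jv,Jw$. Then
$\eta(v,Jv)=(\eta\wedge\al_\theta)(v,Jv,w,Jw)\ge0$.\QED

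\begin{cor}\label{cor:av}
Suppose that $J\in\Aa_\infty$ has a fiber, and a section in the class $A+mF$
with $m\ge0$. Then $J\in\Aa_\mu$ for every $\mu\ge1$ with $\mu>m$.
\end{cor}
\proof{}
Choose $\lambda$ and $\om\in\Ss_\lambda$ so that $\om$ tames $J$. Let $\eta_1$
and $\eta_2$ be the forms that Lemma~\ref{le:av} associates to the fiber and to
the section. For all $s,t\ge0$ the closed form
$$
\om'=\frac{\om+s\eta_1+t\eta_2}{1+t}
$$
tames $J$. Its periods are $\om'(F)=1$ and $\om'(A)=(\lambda+s+tm)/(1+t)$.
Hence $\om'\in\Ss_\mu$ when $s=\mu-\lambda+t(\mu-m)$, and this value of $s$ is
positive for large $t$.\QED

\section{Fibers and sections}\label{s:curves}

We use the following general facts about a tamed almost complex structure $J$
on a closed symplectic $4$-manifold. They can be found in \S2.6, Chapter~5 and
\S7.1 of~\cite{MS}, respectively. A {\it stable curve} means a
$J$-holomorphic stable map of genus zero. Each of its nonconstant components
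covers a simple sphere.

\begin{itemize}
\item[(H1)] Two distinct simple spheres meet in finitely many points. Each
point contributes at least $1$ to the intersection number, and exactly $1$ only
if the intersection there is transverse. The class $B$ of a simple sphere
satisfies $B\cdot B-c_1(B)+2\ge0$, with equality exactly when the sphere is
embedded.
\item[(H2)] If $J_i\to J$, any sequence of $J_i$-holomorphic spheres in a class
$B$ has a subsequence converging to a stable $J$-curve in the class $B$. If the
limit is a single embedded sphere, then the convergence is $C^\infty$ after
reparametrization.
\item[(H3)] The Gromov--Witten invariant that counts spheres in the class $B$
through $c_1(B)-1$ points is unchanged by deformations of the symplectic form.
If it is nonzero, then for every tame $J$ any $c_1(B)-1$ points lie on a stable
curve in the class $B$.
\end{itemize}

\begin{lemma}\label{le:stable}
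Let $J\in\Aa_\infty$. Every stable curve in the class $F$ is a fiber. Every
stable curve in the class $A+nF$ consists of one section, in a class $A+mF$
with $m\le n$, and fibers of total multiplicity $n-m$.
\end{lemma}
\proof{}
Since $J$ is homotopic to $J_0$, we have $c_1(A)=c_1(F)=2$. If $pA+qF$ is the
class of a simple sphere, then (H1) and positivity of area give
$$
(p-1)(q-1)\ge0,\qquad \lambda p+q>0\quad\mbox{for some }\lambda\ge1.
$$
If $p\le0$, the first inequality gives $q\le1$, and the second then forces
$(p,q)=(0,1)$. So a simple sphere either has class $F$ or has $p\ge1$. By (H1)
it is embedded if its class is $F$ or if $p=1$. The lemma follows by adding up
the coefficients of $A$ over the components.\QED

\begin{lemma}\label{le:exist}
Let $J\in\Aa_\infty$. Every point of $M$ lies on exactly one fiber. For each
$\ell\ge0$, any $2\ell+1$ points lie on a stable curve in the class $A+\ell F$.
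\end{lemma}
\proof{}
We first compute two invariants using $J_0$. Let $C$ be either a vertical
sphere or the graph of a rational function of degree $\ell$, so that
$d=C\cdot C$ is $0$ or $2\ell$. Choose $d+1=c_1(C)-1$ distinct points on $C$. A
stable $J_0$-curve in the class $[C]$ through these points must contain $C$,
since otherwise its intersection number with $C$ would exceed $d$. Having the
same area as $C$, it is equal to $C$. By Lemma~\ref{le:def}(i) this single
solution is transverse, so the invariant of $[C]$ in (H3) is nonzero.

Now join $J_0$ to $J$ by a path in $\Aa_\infty$. A partition of unity on the
interval gives a smooth path of symplectic forms taming these structures. So
(H3) provides the required stable $J$-curves. Those in the class $F$ are fibers
by Lemma~\ref{le:stable}, and distinct fibers are disjoint by (H1).\QED

\proof{ of Proposition~\ref{prop:cone}}
If $J\in\Aa_\mu\cap\Zz_k$, its negative section has area $\mu-k>0$, and so
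$k\le\ell$.

Conversely, suppose that $J\in\Aa_\infty$ lies in no $\Zz_k$ with $k>\ell$.
Choose $2\ell+1$ points on distinct fibers, avoiding the negative section if
there is one. By the last two lemmas, they lie on the union of a section in a
class $A+mF$, $m\le\ell$, with at most $\ell-m$ fibers. By hypothesis
$m\ge-\ell$, so these fibers account for at most $2\ell$ of the points. The
section therefore contains one of the points, and so it is not negative. Thus
$0\le m\le\ell<\mu$, and $J\in\Aa_\mu$ by Corollary~\ref{cor:av}.\QED

\proof{ of Proposition~\ref{prop:stratum}}
Let $f:S^2\to S^2$ be a smooth map of degree $-k$. Along its graph put
$c=df\circ j-j\circ df$. This is antilinear, and so extends to an antilinear
bundle map $c$ over $M$. The structure $J(v,w)=(jv,cv+jw)$ lies in
$\Kk\subset\Aa_\infty$ and sends $(v,df(v))$ to $(jv,df(jv))$. Hence the graph
is a $J$-section in the class $A-kF$, and $\Zz_k$ is nonempty.

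Next suppose that $J_i\in\Zz_k$ converge to $J\in\Aa_{k+1}$. By (H2) and
Lemma~\ref{le:stable}, a subsequence of their negative sections converges to
the union of a $J$-section in a class $A-k'F$, $k'\ge k$, with fibers of total
multiplicity $k'-k$. This section has area $k+1-k'>0$, so $k'=k$ and there are
no fibers. Hence $\Zz_k$ is closed in $\Aa_{k+1}$. Since negative sections are
unique, this also shows that the negative section depends continuously on
$J\in\Zz_k$ in the $C^\infty$ topology.

Now fix $J\in\Zz_k$ with negative section $C$. Here $d=-2k$, so $D$ is
injective and its image has a complement $E\subset\Om^{0,1}(C,N)$ of dimension
$4k-2$. By the implicit function theorem, for each $J'$ near $J$ there is a
unique small $\xi(J')$ such that
$$
\ka(J'):=\Phi(\xi(J'),J')\in E.
$$
If $\ka(J')=0$ then $J'\in\Zz_k$. Conversely, if $J'\in\Zz_k$ is close to $J$,
its negative section is close to $C$. It is therefore the graph of $\xi(J')$,
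and $\ka(J')=0$. By~(\ref{eq:lin}), $d\ka_J(Y)$ is the class of
$\frac12(YJ|_{TC})^N$ in $\coker D\cong E$. Every antilinear map $TC\to N$ is
induced by an antilinear endomorphism of $TM$, so $d\ka_J$ is onto.

Thus $\Zz_k$ is a submanifold whose normal space at $J$ is $\coker D$. The
determinant line of $D$ has a canonical orientation, obtained by deforming $D$
linearly to its complex linear part. As $\ker D=0$, this orients $\coker D$,
continuously in $J$.\QED

\section{The limit group}\label{s:limit}

We identify $\Ga_\infty$ by the argument of Lemma~\ref{le:model}, with the
$J$-fibers playing the part of the taming form.

\begin{lemma}\label{le:triv}
Let $J\in\Aa_\infty$. For $J'$ near $J$ there is $\psi_{J'}\in\Diff_0$,
depending continuously on $J'$, that takes the $J'$-fibers to the $J$-fibers.
\end{lemma}
\proof{}
When $C$ is a fiber and $U$ is small, the map $e$ of Lemma~\ref{le:def} is a
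diffeomorphism onto a neighborhood of $C$. Finitely many of these charts cover
$M$, and they persist for $J'$ near $J$. By the uniqueness in
Lemma~\ref{le:exist}, the $J'$-fibers thus form a smooth foliation that depends
continuously on $J'$.

By Lemmas~\ref{le:stable} and~\ref{le:exist} there is a $J$-section $S$. By
(H1) it meets each $J$-fiber once, transversally, and so the same holds for the
$J'$-fibers. Projecting along them gives submersions $p_{J'}:M\to S$ that
depend continuously on $J'$. Choose a metric on $S$ and a connection on the
bundle $p_J$. Lift the short geodesic from $p_J(x)$ to $p_{J'}(x)$ to a
horizontal path starting at $x$, and let $\psi_{J'}(x)$ be its endpoint. Then
$p_J\circ\psi_{J'}=p_{J'}$. Since $\psi_J$ is the identity,
$\psi_{J'}\in\Diff_0$ for $J'$ near $J$.\QED

\proof{ of Proposition~\ref{prop:limit}}
Consider
$$
\Pp=\{(\phi,J)\in\Diff_0\times\Aa_\infty:\
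\phi\mbox{ takes the vertical spheres to the $J$-fibers}\}.
$$
The maps $(\phi,J')\mapsto(\psi_{J'}\circ\phi,J')$ are local trivializations of
the projection $\Pp\to\Aa_\infty$. Since the base is connected, this is a fiber
bundle. Its fiber over $J_0$ is the group $\Dd$ of elements of $\Diff_0$ that
permute the vertical spheres.

Elements of $\Diff_0$ preserve the class $F$ and the orientation of $M$. Hence
$(\phi,J)\mapsto(\phi,\phi^*J)$ maps $\Pp$ to $\Diff_0\times\Kk$, and it is a
homeomorphism because $\Kk\subset\Aa_\infty$. Since $\Kk$ contracts to $J_0$,
the projection $\Pp\to\Aa_\infty$ is equivalent to the orbit map. Therefore
$\Ga_\infty\simeq\Dd$.

Each element of $\Dd$ has the form $(z,w)\mapsto(f(z),g_z(w))$, where $f$ and
the $g_z$ are orientation preserving diffeomorphisms of $S^2$. By Smale's
theorem~\cite{Sm} that $\Diff^+(S^2)\simeq\SO(3)$, the group of all maps of
this form is weakly equivalent to
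$$
\SO(3)\times{\rm Map}(S^2,\SO(3))\cong\SO(3)\times\SO(3)\times\Om^2\SO(3).
$$
This space is connected, so that group is equal to $\Dd$, and
$$
\pi_i(\Ga_\infty)\cong\pi_i(\SO(3))\oplus\pi_i(\SO(3))\oplus\pi_{i+2}(\SO(3)).
$$
For $i\ge4$ the group $\pi_i(\SO(3))=\pi_i(S^3)$ is finite by Serre's
theorem~\cite{Se}. The proposition follows.\QED

\begin{rmk}\rm
Combining the last formula with~(\ref{eq:stable}) shows that the whole group
$\pi_{4\ell}(G_\mu)\otimes\Q$ vanishes for $\mu>\ell+1$. It also shows that for
$\mu>1$ the group $G_\mu$ is connected, with
$\pi_1(G_\mu)\cong\Z/2\oplus\Z/2\oplus\Z$. This result of~\cite{AM} is quoted
as an ingredient in~\cite{M}, whereas here it is a consequence.
\end{rmk}

\end{document}
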